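\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\cqfd}{\hspace*{\fill}\rule{3mm}{3mm}\medskip}

\begin{document}

\title{Exotic Cartan actions and the Katok--Spatzier conjecture below class $C^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a cocompact irreducible lattice in $\SL_2(\R)\times\SL_2(\R)$ preserving a lattice in $\R^2\otimes\R^2$. From a second cohomology class of $\Gamma$ we construct a volume preserving action of $\R^2$ on a closed $10$-manifold. The action is of Zygmund class, hence $C^r$ for all $r<1$. It is totally Cartan in the topological sense, and all its non-trivial elements are ergodic, so it has no rank one factor. Nevertheless, no finite cover of the manifold has the homotopy type of an algebraic model. Thus the Katok--Spatzier conjecture, proved by Spatzier and Vinhage for totally Cartan actions of class $C^2$, fails in every H\"older class below $C^1$, even up to orbit equivalence.
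\end{abstract}

\section{Introduction}

Let $\Gamma$ be a cocompact irreducible lattice in a split semisimple Lie group $G$ of rank $k\geq2$, and let $A\cong\R^k$ be the connected diagonal subgroup. The action
$$
(a,x)\mapsto ax,\qquad a\in A,\quad x\in G/\Gamma,
$$
is known as the Weyl chamber flow. Two of its features matter here:

(i) It is \emph{totally Cartan}. A dense set of elements of $A$ is normally hyperbolic to the orbits, and the smallest non-trivial intersections of stable manifolds, called coarse Lyapunov leaves, are curves.

(ii) It has \emph{no rank one factor}. No non-trivial quotient of the action reduces, up to a compact group, to a single flow.

The Katok--Spatzier conjecture predicts that higher rank Anosov actions without rank one factors are algebraic, up to finite covers. It is supported by local rigidity \cite{ks2}, and it holds for $\Z^k$-actions on nilmanifolds \cite{fks,rw}. For $\R^k$-actions one has to assume that the Anosov elements are dense, because of the time changes of products found by Vinhage \cite{vi} (see also \cite{ms}). After the work of Kalinin and Spatzier \cite{kas}, Spatzier and Vinhage \cite{sv} proved the conjecture for cone transitive, totally Cartan actions of class $C^2$ on arbitrary closed manifolds. Leaves of higher dimension are treated, under further hypotheses, in \cite{dsvx}.

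The introduction of \cite{sv} points out that the least regularity $C^r$ in which rigidity holds is not known. It is not clear that any derivative is needed. Indeed, (i) and (ii) make sense for homeomorphisms, and the proofs in \cite{sv,dsvx} first extract a topological structure from the action and then build a Lie group out of it. One is led to ask whether a H\"older action with properties (i) and (ii) is topologically conjugate to an algebraic one.

We show that the answer is no. We construct a volume preserving action of $\R^2$ on a closed smooth manifold $M$ of dimension $10$ such that:

(a) the action is of Zygmund class, so it has modulus of continuity $\epsilon\log(1/\epsilon)$ and is $C^r$ for every $r<1$ (Theorem \ref{reg});

(b) it is topologically totally Cartan, and every non-trivial element is ergodic on every connected finite cover (Theorem \ref{dyn});

(c) no finite cover of $M$ is homotopy equivalent to a manifold carrying an algebraic action (Theorem \ref{top}).

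\noindent To our knowledge, no non-algebraic action satisfying (b) was known in any regularity. The regularity in (a) is sharp for the construction, in the sense that it cannot be raised to Lipschitz (Theorem \ref{lip}). Our result does not decide the range $1\leq r<2$, and it does not contradict the conjecture for smooth totally Anosov actions.

The manifold $M$ is a torus bundle over $G/\Gamma$, for $G=\SL_2(\R)\times\SL_2(\R)$, and there are two cases to distinguish. If the Euler class of the bundle is torsion, one obtains a twisted Weyl chamber flow in the sense of \cite{ks1}, which is algebraic. If it has infinite order, the action of $G$ does not lift to the bundle. We prove that the action of $A$ still does, and that the loss of regularity is only logarithmic.

Bundles with fibrewise hyperbolic flows were studied in \cite{fg,bbgr}. The geometric series we use is the one in Franks' theorem \cite{fr}, and root groups are reached through centralizers of singular elements, as in \cite{brw}. The commutators of Section \ref{comm} are the geometric commutators of \cite{sv}.

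\section{Cartan actions and torus bundles}

\subsection{Cartan actions by homeomorphisms}

Let $\alpha$ be a continuous action of $A\cong\R^k$ on a closed manifold $M$ of dimension $k+m$. We write $A$ multiplicatively. The next definition is modelled on the structures used in \cite{sv,dsvx}.

\begin{defi}\label{cartan}{\rm
The action $\alpha$ is \emph{topologically totally Cartan} if there are non-zero linear forms $\chi_1,\dots,\chi_m$ on $A$, no two of them positively proportional, and continuous flows $\eta^1,\dots,\eta^m$ on $M$, with the following properties.

(C1) $\alpha(a)\,\eta^j_r\,\alpha(a)^{-1}=\eta^j_{e^{\chi_j(a)}r}$ for all $a\in A$ and $r\in\R$.

(C2) There is an open neighbourhood $U$ of the origin in $A\times\R^m$ such that, for every $p\in M$ and every numbering of the flows, the map
$$
\Phi_p(h,r_1,\dots,r_m)=\alpha(h)\,\eta^1_{r_1}\cdots\eta^m_{r_m}(p)
$$
is injective on $U$.}
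\end{defi}

The maps $\Phi_p$ are charts in which the action is linear and diagonal, and the orbits of the $\eta^j$ play the role of the coarse Lyapunov leaves. Call $a$ \emph{regular} if no $\chi_j$ vanishes at $a$. Every regular element behaves like an Anosov element:

\begin{lem}\label{anosov}
Let $\alpha$ be topologically totally Cartan and let $a$ be regular.

{\rm (i)} The set of points $q$ with $\dist(\alpha(a^n)p,\alpha(a^n)q)\to0$ as $n\to+\infty$ is the injective image under $\Phi_p$ of the subspace spanned by the coordinates $r_j$ with $\chi_j(a)<0$.

{\rm (ii)} There is $\epsilon>0$ such that, if $\dist(\alpha(a^n)p,\alpha(a^n)q)<\epsilon$ for all $n\in\Z$, then $q$ lies on the local $A$-orbit of $p$.
\end{lem}

\proof By (C1) we have $\alpha(a)\Phi_p(\xi)=\Phi_{\alpha(a)p}(D\xi)$, where $D$ fixes $h$ and multiplies $r_j$ by $e^{\chi_j(a)}$. By invariance of domain, $(p,\xi)\mapsto(p,\Phi_p(\xi))$ is a homeomorphism of $M\times U$ onto a neighbourhood of the diagonal. Choose a bounded neighbourhood $U'\subset U$ of the origin with $D^{\pm1}U'\subset U$. Choose $\epsilon$ so that $\dist(p,q)<\epsilon$ implies $q=\Phi_p(\xi)$ with $\xi\in U'$.

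As long as the iterates of $p$ and $q$ stay $\epsilon$-close, induction and (C2) give $D^n\xi\in U'$. If this holds for all $n\in\Z$, then all $r_j$ vanish, which is (ii). If it holds for $n\geq0$ and the distance tends to $0$, then $D^n\xi\to0$, so $\xi$ lies in the subspace described in (i). An arbitrary asymptotic pair reduces to this case after applying a power of $a$. Conversely, $D^n\to0$ on that subspace, which gives the opposite inclusion and, by (C2), the injectivity. \cqfd

By an \emph{algebraic manifold} we mean a space $K\backslash S/\Delta$, where $S$ is a connected Lie group, $\Delta$ is a cocompact discrete subgroup, and $K$ is a compact subgroup acting freely on $S/\Delta$. Up to finite covers, algebraic $\R^k$-actions are actions by translations on such manifolds (see \cite{ks2,sv}).

\subsection{The lattice and its cohomology}

From now on $G=G_1\times G_2$ with $G_i=\SL_2(\R)$, and $V=\R^2\otimes\R^2$. The group $A$ consists of the elements
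$$
a(s,t)=\bigl(\mathrm{diag}(e^{s/2},e^{-s/2}),\ \mathrm{diag}(e^{t/2},e^{-t/2})\bigr).
$$
The \emph{roots} are the forms $\pm s,\pm t$, and the \emph{weights} are the forms $\frac12(\pm s\pm t)$. For a root $\beta$, let $u^\beta_r$ be the corresponding unipotent one-parameter subgroup of $G$. For a weight $\mu$, let $e_\mu\in V$ be a weight vector. We declare the $e_\mu$ to be orthonormal.

Fix a torsion-free cocompact lattice $\Gamma\subset G$ that projects densely to both factors and preserves a lattice $L\subset V$. An example is given in the Appendix. Put $X=G/\Gamma$. By the Borel density theorem, every finite index subgroup of $\Gamma$ acts irreducibly on $V$.

\begin{lem}
There is a normalized $2$-cocycle $c:\Gamma\times\Gamma\to L$ whose class in $\rH^2(\Gamma;V)$ is not zero.
\end{lem}

\proof The group $\Gamma$ is the fundamental group of a closed oriented $4$-manifold $Y$ covered by the product of two hyperbolic planes. By the Gauss--Bonnet formula, $\chi(Y)=\mathrm{vol}(Y)/4\pi^2>0$. The module $V$ has neither invariants nor coinvariants, so $\rH^0(\Gamma;V)=0$ and, by Poincar\'e duality, $\rH^4(\Gamma;V)=0$. Since $\sum(-1)^i\dim\rH^i(\Gamma;V)=4\chi(Y)$, we get $\dim\rH^2(\Gamma;V)\geq4\chi(Y)$. Finally, $\rH^2(\Gamma;V)=\rH^2(\Gamma;L)\otimes\R$. \cqfd

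Fix such a cocycle. Let $\Lambda$ be the set $L\times\Gamma$ with the group law
$$
(\ell,\gamma)(\ell',\gamma')=(\ell+\gamma\ell'+c(\gamma,\gamma'),\ \gamma\gamma').
$$
We regard $L$ as a normal subgroup of $\Lambda$, and we write $\bar\lambda$ for the image in $\Gamma$ of $\lambda\in\Lambda$. The hypothesis on $c$ will be used only in the following form.

\begin{lem}\label{nosplit}
Let $\Lambda'\subset\Lambda$ have finite index. No map $\zeta:\Lambda'\to V$ satisfying $\zeta(\lambda\lambda')=\zeta(\lambda)+\bar\lambda\,\zeta(\lambda')$ restricts to the identity on a finite index subgroup of $L$.
\end{lem}

\proof Such a map would be additive on $L\cap\Lambda'$, hence equal to the identity there. Therefore $\zeta(\ell,\gamma)=\ell+\zeta_1(\gamma)$ for a function $\zeta_1$ on the image $\Gamma'$ of $\Lambda'$, and
$$
c(\gamma,\gamma')=\zeta_1(\gamma)+\gamma\zeta_1(\gamma')-\zeta_1(\gamma\gamma'),\qquad\gamma,\gamma'\in\Gamma'.
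$$
This is impossible, because restriction to a finite index subgroup is injective on $\rH^2(\Gamma;V)$. \cqfd

\subsection{The torus bundle and its group of lifts}

Choose $\omega\in C_c^\infty(G)$ with $\sum_{\delta\in\Gamma}\omega(g\delta)=1$ for all $g$, and put
$$
\bar c(g,\gamma)=\sum_{\delta\in\Gamma}\omega(g\delta)\,\delta\, c(\delta^{-1},\gamma).
$$
The cocycle identity for the triple $(\delta^{-1},\gamma,\gamma')$ reads
$$
c(\gamma,\gamma')=\delta c(\delta^{-1},\gamma)+\delta c(\delta^{-1}\gamma,\gamma')-\delta c(\delta^{-1},\gamma\gamma').
$$
Multiplying by $\omega(g\delta)$ and summing, we get $c(\gamma,\gamma')=\bar c(g,\gamma)+\gamma\,\bar c(g\gamma,\gamma')-\bar c(g,\gamma\gamma')$. Hence the function $\tau(g,(\ell,\gamma))=g\,(\ell+\bar c(g,\gamma))$ satisfies
\begin{equation}\label{tau}
\tau(g,\lambda\lambda')=\tau(g,\lambda)+\tau(g\bar\lambda,\lambda'),\qquad \tau(g,\ell)=g\ell .
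\end{equation}
So the formula $(v,g)\cdot\lambda=(v+\tau(g,\lambda),\,g\bar\lambda)$ defines a smooth, free and proper right action of $\Lambda$ on $V\times G$. The quotient
$$
M=(V\times G)/\Lambda
$$
is a closed connected $10$-manifold. It fibres over $X$, with fibre $V/gL$ over $g\Gamma$, and $dv\,dg$ induces a smooth volume on it.

A \emph{lift} of $h\in G$ is a homeomorphism of $V\times G$ that commutes with $\Lambda$ and has the form
\begin{equation}\label{lift}
(v,g)\mapsto(hv+y(g),\ hg).
\end{equation}
The lifts form a group $\cG$. It acts on $M$, and it preserves the volume by Fubini's theorem. The lifts of the identity are the maps
$$
T_f(v,g)=(v+f(g\Gamma),\,g),\qquad f\in B:=C^0(X,V).
$$
Constant functions $w\in V$ give translations $T_w$, whose orbits in $M$ are the fibres. If $F$ is a lift of $h$, then
\begin{equation}\label{conj}
F\,T_f\,F^{-1}=T_{h\cdot f},\qquad\mbox{where}\quad(h\cdot f)(x)=h\,f(h^{-1}x).
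\end{equation}
We write $f^\mu$ for the component of $f$ in the line $\R e_\mu$. The projections $f\mapsto f^\mu$ commute with $A$.

Every $h\in G$ has a smooth lift. Indeed, (\ref{lift}) commutes with $\Lambda$ if and only if
$$
y(g\bar\lambda)-y(g)=\tau(hg,\lambda)-h\,\tau(g,\lambda).
$$
The right-hand side depends on $\lambda$ only through $\gamma=\bar\lambda$; denote it by $\tau_h(g,\gamma)$. By (\ref{tau}), $\tau_h(g,\gamma\delta)=\tau_h(g,\gamma)+\tau_h(g\gamma,\delta)$. It follows that
$$
y_h(g)=-\sum_{\delta\in\Gamma}\omega(g\delta)\,\tau_h(g,\delta)
$$
is a solution. It is smooth in $(h,g)$ and vanishes for $h=1$. Let $\sigma(h)$ be the corresponding lift, and define $z(h,k)\in B$ by
$$
\sigma(h)\,\sigma(k)=T_{z(h,k)}\,\sigma(hk).
$$
Then $z$ is smooth on $G\times G\times X$, and $z(h,1)=z(1,k)=0$. Associativity gives
\begin{equation}\label{z}
z(h,k)+z(hk,l)=h\cdot z(k,l)+z(h,kl).
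\end{equation}

A \emph{fibred action} is a homomorphism $\alpha:A\to\cG$ such that $\alpha(a)$ is a lift of $a$. Writing $\alpha(a)=T_{f_a}\sigma(a)$, the homomorphism condition becomes
\begin{equation}\label{hom}
f_h+h\cdot f_k-f_{hk}=-z(h,k),\qquad h,k\in A.
\end{equation}

\begin{ex}{\rm
If one allows $c=0$, then $z=0$ and $M=(V\rtimes G)/(L\rtimes\Gamma)$. The solution $f=0$ is the twisted Weyl chamber flow.}
\end{ex}

\section{Exotic Cartan actions}

\subsection{Main definition}

To the weight $\mu=\frac12(\varepsilon s+\varepsilon' t)$, where $\varepsilon,\varepsilon'=\pm1$, we attach the element
$$
b_\mu=a(-\varepsilon,-\varepsilon').
$$
It contracts $e_\mu$ by the factor $e^{-1}$, while the eigenvalues of $\Ad(b_\mu)$ are $e^{-1}$, $1$ and $e$. The contraction in the fibre thus exactly balances the expansion in the base. This is the reason for using a different element for each weight.

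For $a\in A$ and $x\in X$ we set
\begin{equation}\label{main}
f_a(x)=\sum_{\mu}\ \sum_{n\geq0}e^{-n}\,\bigl(z(b_\mu,a)-z(a,b_\mu)\bigr)^\mu(b_\mu^{-n}x),
\qquad \alpha(a)=T_{f_a}\,\sigma(a).
\end{equation}
Recall that a continuous map is of \emph{Zygmund class} if, locally in smooth charts, its second differences of step $\epsilon$ are $O(\epsilon)$.

\begin{thm}\label{reg}
{\rm (i)} Formula {\rm(\ref{main})} defines a fibred action.

{\rm (ii)} The resulting map $A\times M\to M$ is of Zygmund class, and it has local modulus of continuity $O(\epsilon\log(1/\epsilon))$. In particular, it is $C^r$ for every $r<1$.
\end{thm}

\proof Let us check (\ref{hom}) in the weight $\mu$. Write $b=b_\mu$. The operator $b$ has norm $e^{-1}$ on $C^0(X,\R e_\mu)$, so $1-b$ is invertible there, and (\ref{main}) says that
$$
(1-b)\cdot f_a^\mu=\bigl(z(b,a)-z(a,b)\bigr)^\mu .
$$
Apply (\ref{z}) to the triples $(b,h,k)$, $(h,b,k)$ and $(h,k,b)$:
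\begin{align*}
z(b,h)-z(b,hk)&=b\cdot z(h,k)-z(bh,k),\\
h\cdot z(b,k)-z(h,b)&=z(hb,k)-z(h,bk),\\
z(hk,b)-h\cdot z(k,b)&=z(h,kb)-z(h,k).
\end{align*}
Add these equations and take the $\mu$-component. Since $A$ is abelian, the result is
$$
(1-b)\cdot(f_h+h\cdot f_k-f_{hk})^\mu=-(1-b)\cdot z(h,k)^\mu .
$$
This proves (i).

For (ii), it is enough to estimate $f_a(x)$, since $\sigma$ is smooth. Let $R_n(a,x)$ be the term of index $(\mu,n)$ in (\ref{main}), with $a$ in a compact set. The right invariant vector fields on $G$ give a frame on $X$. In this frame the derivative of $x\mapsto b_\mu^{-n}x$ is the constant matrix $\Ad(b_\mu^{-n})$, of norm $O(e^n)$. Hence
$$
\|R_n\|_{C^j}\leq C\,e^{(j-1)n},\qquad j=0,1,2.
$$
So the first differences of $R_n$ of step $\epsilon$ are at most $C\min(e^{-n},\epsilon)$, and the second differences are at most $C\min(e^{-n},e^n\epsilon^2)$. Splitting the sum over $n$ at $e^n=1/\epsilon$, we obtain $O(\epsilon\log(1/\epsilon))$ and $O(\epsilon)$ respectively. \cqfd

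We next define the flows. Put $d_1=a(0,1)$ and $d_2=a(1,0)$. The element $d_i$ is central in the group $Z_i=AG_i$, and $Z_1\cap Z_2=A$. Every weight takes the value $\pm\frac12$ at $d_i$. Therefore $1-d_i$ has a bounded inverse on $B$, and also on $L^2(X,V)$. On the $\mu$-component this inverse is
\begin{equation}\label{inv}
\sum_{n\geq0}d_i^{\,n}\quad\mbox{if }\mu(d_i)<0,\qquad\quad-\sum_{n\geq1}d_i^{-n}\quad\mbox{if }\mu(d_i)>0 .
\end{equation}

\begin{lem}\label{ext}
Let $\alpha(a)=T_{f_a}\sigma(a)$ be any fibred action. Each $h\in Z_i$ has exactly one lift commuting with $\alpha(d_i)$, namely $\alpha(h):=T_{f_h}\sigma(h)$ with
\begin{equation}\label{second}
f_h=(1-d_i)^{-1}\cdot\bigl((1-h)\cdot f_{d_i}+z(d_i,h)-z(h,d_i)\bigr).
\end{equation}
This extends $\alpha$ to a homomorphism $Z_i\to\cG$, and $h\mapsto f_h\in B$ is continuous on $Z_i$.
\end{lem}

\proof By (\ref{conj}), the lift $T_f\sigma(h)$ commutes with $\alpha(d_i)$ if and only if
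$$
f+h\cdot f_{d_i}+z(h,d_i)=f_{d_i}+d_i\cdot f+z(d_i,h).
$$
The only solution is (\ref{second}), which is continuous in $h$. By uniqueness, this lift is multiplicative in $h$ and agrees with the given one for $h\in A$. \cqfd

For each root $\beta$ and each weight $\mu$ we now put
\begin{equation}\label{flows}
\eta^\beta_r=\alpha(u^\beta_r),\qquad\eta^\mu_r=T_{re_\mu}.
\end{equation}

\begin{thm}\label{dyn}
Let $\alpha$ be the action {\rm(\ref{main})}.

{\rm (i)} It is topologically totally Cartan, with the eight flows {\rm(\ref{flows})}. These flows preserve the volume and are locally $\theta$-H\"older on $\R\times M$ for every $\theta<\frac12$.

{\rm (ii)} On every connected finite cover of $M$, each element $a\neq1$ of the lifted action is ergodic. In particular, no such cover has a non-trivial rank one factor, even a measurable one.
\end{thm}

\proof No two of the eight forms are positively proportional. Property (C1) follows from Lemma \ref{ext} for the roots and from (\ref{conj}) for the weights. The flows preserve the volume because they lie in $\cG$. By Theorem \ref{reg}, the function to which $(1-d_i)^{-1}$ is applied in (\ref{second}) is locally $\theta$-H\"older in $(h,x)$. The $n$-th term of (\ref{inv}) then has $\theta$-H\"older norm $O(e^{-n/2+n\theta})$, which is summable for $\theta<\frac12$.

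Let us prove (C2). Write $\xi=(\xi',(r_\mu))$, where $\xi'=(h,(r_\beta))$. Using (\ref{conj}), move all translations in $\Phi_p(\xi)$ to the left. This gives
$$
\Phi_p(\xi)=T_w\,F_{\xi'}(p),\qquad w=\sum_\mu r_\mu\,g_\mu(\xi')\,e_\mu .
$$
Here $F_{\xi'}$ depends only on $\xi'$ and is a lift of the ordered product $g(\xi')=h\prod_\beta u^\beta_{r_\beta}$, and each $g_\mu(\xi')$ is an initial segment of this product. The map $\xi'\mapsto g(\xi')$ is a local diffeomorphism at the origin. Since $X$ is compact, the maps $g\mapsto gx$ and $w\mapsto T_w(q)$ are injective on neighbourhoods of $1\in G$ and $0\in V$ that do not depend on $x\in X$ and $q\in M$. So, for small $\xi$, the projection of $\Phi_p(\xi)$ to $X$ determines $\xi'$, and then $\Phi_p(\xi)$ determines $w$. Finally $w$ determines the $r_\mu$, because the $g_\mu(\xi')$ are close to $1$.

Let us prove (ii). Let $M'\to M$ be a connected finite cover. The actions of $A$, of $V$ and of the flows lift to $M'$. The relations (C1) and $\eta^\beta_rT_w\eta^\beta_{-r}=T_{u^\beta_rw}$ persist, by uniqueness of lifts of flows. Let $\varphi\in L^2(M')$ be invariant under $a=a(s,t)\neq1$. We use Mautner's argument. For each root or weight $\chi$ and each $n\in\Z$,
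$$
\|\varphi\circ\eta^\chi_r-\varphi\|=\|\varphi\circ\eta^\chi_{e^{n\chi(a)}r}-\varphi\| .
$$
Hence $\varphi$ is invariant under $\eta^\chi$ whenever $\chi(a)\neq0$.

We claim that $\varphi$ is $V$-invariant. If $st=0$, this holds because no weight vanishes at $a$. If $st\neq0$, then $\varphi$ is invariant under all root flows and under some weight flow. The largest linear subspace of $V$ fixing $\varphi$ is then non-zero and stable under all $u^\beta_r$, so it equals $V$.

The $V$-orbits in $M'$ are the connected components of the fibres of $M'\to X$. They form a connected finite cover $\tilde G/\Gamma'$ of $X$, where $\tilde G=\tilde G_1\times\tilde G_2$ is the universal cover of $G$, and $\Gamma'$ has finite index in the preimage $\tilde\Gamma$ of $\Gamma$. Say $s\neq0$. Then $\varphi$, viewed on $\tilde G$, is invariant under both root groups of $\tilde G_1$. So it is a function on $\tilde G_2$, invariant under the projection of $\Gamma'$. The projection of $\tilde\Gamma$ is dense in the connected group $\tilde G_2$, hence so is that of $\Gamma'$. Thus $\varphi$ is constant.

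Finally, some $a\neq1$ acts trivially on any rank one factor. By ergodicity, such a factor is a point. \cqfd

\begin{rmk}{\rm
Since the flows are H\"older, the convergence in Lemma \ref{anosov}(i) is exponential for any Riemannian metric on $M$. Note also that $T_f\,\alpha(a)\,T_f^{-1}=T_{(1-a)\cdot f}\,\alpha(a)$. Taking $a=d_1$ and using Lemma \ref{ext}, we see that all fibred actions on $M$ are conjugate. For regular $a$ the operator $1-a$ is invertible as well, so each single element $\alpha(a)$ is topologically conjugate to the diffeomorphism $\sigma(a)$.}
\end{rmk}

\subsection{Commutators of root flows and the class of $c$}\label{comm}

Both factors of $G$ now act on $M$. We show that these two actions do not commute. In this subsection $\alpha$ is an arbitrary fibred action, extended by Lemma \ref{ext}.

Let $\beta\in\{\pm s\}$ and $\beta'\in\{\pm t\}$, and write $u=u^\beta_r$, $u'=u^{\beta'}_{r'}$. Since $u$ and $u'$ commute in $G$, there is $\kappa(r,r')\in B$ with $\alpha(u)\alpha(u')=T_{\kappa(r,r')}\,\alpha(u')\alpha(u)$. Explicitly,
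\begin{equation}\label{kappa}
\kappa(r,r')=(1-u')\cdot f_u-(1-u)\cdot f_{u'}+z(u,u')-z(u',u).
\end{equation}
In particular, $\kappa:\R^2\to B$ is continuous. Conjugation by $\alpha(a)$ gives
\begin{equation}\label{scale}
a\cdot\kappa(r,r')=\kappa\bigl(e^{\beta(a)}r,\ e^{\beta'(a)}r'\bigr).
\end{equation}

\begin{pro}\label{sqrt}
{\rm (i)} For at least one pair $(\beta,\beta')$, the map $\kappa$ is not identically zero.

{\rm (ii)} The function $\kappa(r,r')$ takes values in $\R e_\mu$, where $\mu=\frac12\beta+\frac12\beta'$. Its supremum norm is $C\sqrt{|rr'|}$, where $C$ depends on $(r,r')$ only through their signs.
\end{pro}

\proof Suppose that $\kappa$ vanishes for all four pairs. Each $G_i$ is generated by its root groups, so $\alpha(G_1)$ and $\alpha(G_2)$ commute. They define a homomorphism $\hat\alpha:G\to\cG$ such that $\hat\alpha(g)$ is a lift of $g$. Let $o=(0,1)\in V\times G$, and define $\zeta:\Lambda\to V$ by
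$$
o\cdot\lambda=T_{\zeta(\lambda)}\,\hat\alpha(\bar\lambda)(o).
$$
Since $\cG$ commutes with $\Lambda$, formula (\ref{conj}) gives $\zeta(\lambda\lambda')=\zeta(\lambda)+\bar\lambda\zeta(\lambda')$. By (\ref{tau}), $\zeta$ is the identity on $L$. This contradicts Lemma \ref{nosplit} and proves (i).

For any weight $\nu$, (\ref{scale}) gives
$$
\|\kappa(r,r')^\nu\|_\infty=e^{-\nu(a)}\,\|\kappa(e^{\beta(a)}r,e^{\beta'(a)}r')^\nu\|_\infty .
$$
If $\nu=-\frac12\beta\pm\frac12\beta'$, take $\beta'(a)=0$ and let $\beta(a)\to-\infty$. The right-hand side tends to $0$, so $\kappa^\nu=0$. The same argument applies with $\beta$ and $\beta'$ exchanged, and only $\nu=\mu$ remains. For $rr'\neq0$, choose $a$ with $e^{\beta(a)}|r|=e^{\beta'(a)}|r'|=1$. Then $e^{-\mu(a)}=\sqrt{|rr'|}$, which proves (ii). \cqfd

\begin{thm}\label{lip}
No fibred action on $M$ is an action by Lipschitz maps.
\end{thm}

\proof Suppose that $f_{d_1}$ and $f_{d_2}$ are Lipschitz. We work in $L^2(X,V)$, on which $G$ acts by a strongly continuous representation. By Rademacher's theorem and dominated convergence, the curves $r\mapsto u^\beta_r\cdot f_{d_1}$ and $r'\mapsto u^{\beta'}_{r'}\cdot f_{d_2}$ are differentiable at $0$. By (\ref{second}), there are $\psi,\psi'\in L^2(X,V)$ with
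$$
f_u=r\psi+o(r),\qquad f_{u'}=r'\psi'+o(r').
$$
As $(r,r')\to0$, both $(1-u')\cdot\psi$ and $(1-u)\cdot\psi'$ tend to $0$. Moreover $z(u,u')$ and $z(u',u)$ are $O(|rr'|)$, since they are smooth and vanish when $rr'=0$. So (\ref{kappa}) gives
$$
\|\kappa(r,r')\|_{L^2}=o(|r|+|r'|).
$$
Take $a$ with $\beta(a)=\beta'(a)=1$. Its norm on $L^2(X,V)$ is $e$. By (\ref{scale}),
$$
\|\kappa(r,r')\|_{L^2}\leq e^n\,\|\kappa(e^{-n}r,e^{-n}r')\|_{L^2}\longrightarrow0\qquad(n\to\infty).
$$
Thus $\kappa=0$ for every pair $(\beta,\beta')$, against Proposition \ref{sqrt}(i). \cqfd

\subsection{Comparison with the differentiable case}

In a Lie group, the commutator of two one-parameter subgroups with independent weights $\beta$ and $\beta'$ involves only weights $i\beta+j\beta'$ with positive \emph{integers} $i,j$, and it is polynomial in the parameters. The proofs in \cite{sv,dsvx} rest on recovering this behaviour for the commutators of the dynamical flows.

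For the action (\ref{main}) one has $i=j=\frac12$, and the commutator has size $\sqrt{|rr'|}$. So integrality does not follow from (C1), (C2), H\"older continuity and ergodicity. On the diagonal $r=r'$ the commutator has the same order of magnitude as $r$. This explains why the obstruction appears exactly at one derivative.

\section{Relation to algebraic actions}

\subsection{Linear representations of $\Lambda$}

We need the following consequence of superrigidity.

\begin{thm}[{\cite[Chapter IX, Theorem 6.15]{ma}}]\label{marg}
Let $\Gamma'$ be an irreducible lattice in $\SL_2(\R)\times\SL_2(\R)$. Then $\rH^1(\Gamma';W)=0$ for every finite dimensional real $\Gamma'$-module $W$. Equivalently, every such module is completely reducible.
\end{thm}

The next statement is an analogue, for a non-central extension, of the non-linearity of the central extensions of arithmetic groups found by Deligne \cite{de}.

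\begin{pro}\label{nonlin}
Let $\Lambda'\subset\Lambda$ have finite index. Every representation $\rho$ of $\Lambda'$ on a finite dimensional real vector space $E$ is trivial on a finite index subgroup of $L$.
\end{pro}

\proof Put $L'=L\cap\Lambda'$ and $\Gamma'=\Lambda'/L'$. The characters of $L'$ occurring in $E\otimes\mathbb C$ form a finite set, permuted by $\Gamma'$. Some finite index subgroup $\Gamma''$ fixes each of them. So they are trivial on the vectors $\gamma\ell-\ell$, with $\gamma\in\Gamma''$ and $\ell\in L'$. These vectors span $V$, by irreducibility. Hence, for some integer $N\geq1$, the normal subgroup $L_0=NL$ lies in $L'$ and acts unipotently on $E$.

Suppose that $L_0$ acts non-trivially. Let $E_1=E^{L_0}$, and let $E_2$ be the preimage in $E$ of $(E/E_1)^{L_0}$. These subspaces are $\Lambda'$-stable, and $E_2\neq E_1$ by unipotence. Let $W=\mathrm{Hom}(E_2/E_1,E_1)$, a $\Lambda'$-module on which $L_0$ acts trivially. Choose a linear projection $P:E_2\to E_1$. Then
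$$
\zeta_0(\lambda)=P-\rho(\lambda)\,P\,\rho(\lambda)^{-1}
$$
is a $1$-cocycle on $\Lambda'$ with values in $W$. For $\ell\in L_0$ and $v\in E_2$ we have $\zeta_0(\ell)v=v-\rho(\ell)^{-1}v$. So the restriction of $\zeta_0$ to $L_0$ is additive, $\Lambda'$-equivariant and non-zero. It extends to an equivariant linear map $\iota:V\to W$, which is injective because $V$ is irreducible.

The group $L'$ acts on $W$ through a finite quotient, and it fixes $\iota(V)$ pointwise. Averaging over this quotient gives a $\Lambda'$-equivariant projection of $W$ onto $W^{L'}$. By Theorem \ref{marg}, the $\Gamma'$-module $W^{L'}$ projects equivariantly onto $\iota(V)$. We obtain an equivariant map $Q:W\to V$ with $Q\iota=\mathrm{id}$. The cocycle $Q\circ\zeta_0$ is the identity on $L_0$, which contradicts Lemma \ref{nosplit}. \cqfd

\subsection{The homotopy type of $M$}

\begin{thm}\label{top}
No connected finite cover of $M$ is homotopy equivalent to an algebraic manifold.
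\end{thm}

\proof Suppose that such a cover $M'$ is homotopy equivalent to $K\backslash S/\Delta$. Passing to a further finite cover, we may assume that $K$ is connected. Put $\Pi=\pi_1(M')$.

Let $\tilde\Delta$ be the preimage of $\Delta$ in the universal cover $\tilde S$. By the exact sequence of the bundle $S/\Delta\to K\backslash S/\Delta$, the group $\Pi$ is the quotient of $\tilde\Delta$ by the image of $\pi_1(K)$. This image lies in the centre of $\tilde S$, which is the kernel of $\Ad$. Hence $\Ad$ induces a finite dimensional representation $\rho_0$ of $\Pi$ whose kernel is central.

On the other hand, the covering $V\times G\to M$ gives a homomorphism from $\Pi$ onto a finite index subgroup $\Lambda'\subset\Lambda$, with kernel contained in $\pi_1(G)$. This kernel is central, because $\pi_1(G)$ is abelian and every deck transformation of $V\times G$ is homotopic to the identity.

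Let $\Pi$ act by conjugation on the linear span of $\rho_0(\Pi)$. The centre acts trivially, so we get a representation $\rho$ of $\Lambda'$. Let $\ell\in L\cap\ker\rho$, and let $\tilde\ell\in\Pi$ be a preimage of $\ell$. All commutators of $\tilde\ell$ with elements of $\Pi$ lie in $\ker\rho_0$, so they are central. Therefore $\bar\lambda\ell-\ell$ is central in $\Lambda'$ for every $\lambda\in\Lambda'$. Since $\Lambda'$ fixes no non-zero vector of $V$, we get first $\bar\lambda\ell=\ell$ for all $\lambda$, and then $\ell=0$. So $\rho$ is faithful on $L\cap\Lambda'$, which contradicts Proposition \ref{nonlin}. \cqfd

For comparison, we recall the classification in class $C^2$.

\begin{thm}[\cite{sv}]\label{SV}
Consider a cone transitive, totally Cartan action of $\R^k$ of class $C^2$ on a closed manifold. If no finite cover has a non-Kronecker rank one factor of class $C^{1,\theta}$, $0<\theta<1$, then, up to a finite cover, the action is conjugate to an affine action on a homogeneous space $S/\Delta$.
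\end{thm}

Cone transitivity holds as soon as some Anosov element has a dense forward orbit.

\begin{cor}
The action {\rm(\ref{main})} is a volume preserving, topologically totally Cartan action of $\R^2$, of class $C^r$ for all $r<1$, and its connected finite covers have no rank one factors. Moreover:

{\rm (i)} no finite cover of it is topologically conjugate, or even orbit equivalent, to an algebraic action;

{\rm (ii)} it is not topologically conjugate to any totally Cartan action of class $C^2$.
\end{cor}

\proof The first sentence summarizes Theorems \ref{reg} and \ref{dyn}, and (i) follows from Theorem \ref{top}. By Theorem \ref{dyn}(ii), every non-trivial element has a dense forward orbit on every connected finite cover. This property is preserved by topological conjugacy. It implies cone transitivity and excludes rank one factors. So an action as in (ii) would satisfy the hypotheses of Theorem \ref{SV}, whose conclusion contradicts Theorem \ref{top}. \cqfd

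\section{Appendix}

We exhibit a pair $(\Gamma,L)$ with the properties required in Section 2.2. For the standard facts on arithmetic groups, see \cite{mo}. Consider the quadratic form
$$
q=x_1^2+x_2^2-3x_3^2-21x_4^2 .
$$
It has signature $(2,2)$. Hence $\mathrm{Spin}(q)(\R)\cong\SL_2(\R)\times\SL_2(\R)$, and the standard representation on $\R^4$ is isomorphic to $V$.

The form $q$ is anisotropic over $\Q$. Indeed, let $x$ be a primitive integral zero. Reducing modulo $3$ shows that $3$ divides $x_1$ and $x_2$. Then $3$ divides $x_3^2+7x_4^2$, so it divides $x_3$ and $x_4$, a contradiction. By the compactness criterion, the arithmetic subgroups of $\mathrm{Spin}(q)$ are cocompact lattices.

The discriminant $63$ is not a square, so the two simple factors of $\mathrm{Spin}(q)$ are defined over $\Q(\sqrt7)$ and are exchanged by the Galois group. Thus $\mathrm{Spin}(q)$ is almost $\Q$-simple. Its arithmetic subgroups are therefore irreducible, and they project densely to both factors. We take $L=\Z^4$, and for $\Gamma$ any torsion-free arithmetic subgroup preserving $L$.

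\end{document}
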